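\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,accents,cite}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\def\wh#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}
\def\dt#1{\underaccent{\tilde}{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{General solutions and continuum limits beyond blow-up for nonlocal discrete sine-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real and complex nonlocal discrete sine-Gordon equations that come from a discrete negative order Ablowitz-Kaup-Newell-Segur equation. Their general solution is expressed by quasi double Casoratians built from arbitrary data on the two lattice axes. For $C^2$ data of any size, we prove that these determinants converge on every compact subset of the plane, with error $O(\ep^2+\delta^2)$ in the lattice spacings, to Fredholm determinants that solve the bilinear nonlocal sine-Gordon equation. The lattice solutions therefore converge across the blow-up curves of the continuous solution and in the regions behind them. The order two is sharp. Both semi-continuous limits are also shown to converge with order two.
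\end{abstract}

\maketitle

\section{Introduction}

Nonlocal integrable equations couple the values of a field at mirror points. The first example was a nonlinear Schr\"odinger (NLS) equation \cite{AM13}, and a reverse space-time sine-Gordon (sG) equation followed \cite{AM17}. The latter has been solved by the inverse scattering transform \cite{AFLM} and by the bilinearization reduction method \cite{CDLZ}. This method also applies to semi-discrete equations \cite{DLZ}, and it has been extended to nonzero backgrounds by means of quasi double Wronskians \cite{ZLD} and quasi double Casoratians \cite{DCCZ}. A typical feature of nonlocal equations is that smooth data can produce singular solutions.

Fully discrete nonlocal equations were introduced in \cite{ZKZ}. Those of sG type \cite{XFZ,XZS} are reductions of the discrete negative order Ablowitz-Kaup-Newell-Segur (dnAKNS) equation \cite{Yu}, which we write as
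\begin{subequations}\label{dn}
\begin{align}
& u+\wh{\wt u}=\kappa w(\wt u+\wh u),\qquad v+\wh{\wt v}=\kappa w(\wt v+\wh v),\label{dn-a}\\
& \wh\rho\,w=\rho\,\dt w,\qquad \rho:=1+\ep^2uv,\qquad \kappa:=\frac{4+\delta\ep}{4-\delta\ep}.\label{dn-b}
\end{align}
\end{subequations}
Here $u,v,w$ are complex functions of $(n,m)\in\mathbb Z^2$, and $\wt u=u(n+1,m)$, $\dt u=u(n-1,m)$, $\wh u=u(n,m+1)$. The spacings satisfy $\ep,\delta>0$ and $\ep\delta\neq4$. With $x=n\ep$ and $t=m\delta$, the formal continuum limit of \eqref{dn} is
\begin{align}\label{c}
q_{xt}+2q\beta_t=q,\qquad r_{xt}+2r\beta_t=r,\qquad \beta_x=qr.
\end{align}

Xiang, Zhao and Shi \cite{XZS} constructed double Casoratian solutions of the nonlocal reductions of \eqref{dn}, and derived semi-discrete and continuous nonlocal sG equations from them. Each of these solutions depends on finitely many constants. The limits are taken by Taylor expansion of the equation and of the exponential factors, without an error estimate. Discrete modified Korteweg-de Vries and NLS equations were treated in a similar way in \cite{ZXS,ZFF}.

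A convergence theory for discrete hyperbolic systems was given by Bobenko, Matthes and Suris \cite{BMS}. They proved first order convergence for the Goursat problem on a sufficiently small square, and on any square if the nonlinearity is globally Lipschitz. The restriction is caused by blow-up. It matters here, since the nonlocal sG equation blows up even for polynomial data (see Subsection \ref{ex}). We are not aware of an earlier result that gives convergence of general solutions of a discrete sG equation past such singularities.

The present paper supplies such a result. We first replace the finite-parameter families of \cite{XZS} by the general solution (Theorems \ref{T1} and \ref{T2}). Our main result, Theorem \ref{T3}, states that the determinants in this solution converge with order two on every compact subset of the plane. No smallness, analyticity or decay of the data is assumed, and the continuous solution may blow up. The proof does not use bounds on $u$. It separates the two variables, as in Krichever's nonlinear d'Alembert formula \cite{Kri} and in Kobayashi's version for discrete pseudospherical surfaces \cite{Kob}. It then identifies each Casoratian with a Widom determinant \cite{W1,W2}, whose role as a tau function is known from \cite{SW,CGL}.

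The remaining sections are arranged as follows. Section 2 solves the dnAKNS equation. Section 3 deals with its real and complex nonlocal reductions. In Section 4 we prove the continuous and semi-continuous limits, and give examples of blow-up and of the sharpness of the rate. Section 5 contains conclusions and remarks.

\section{Quasi double Casoratian solutions to the dnAKNS equation}

Throughout, $I$ is the unit matrix, $E_{ij}$ are the $2\times2$ matrix units and $\sigma_3=\diag(1,-1)$.

\subsection{Bilinearization and Lax pair}

The substitution $u=g/f$, $v=h/f$, $w=\wt f\wh f/(f\wh{\wt f})$ turns a solution of
\begin{align}\label{bil}
\wh{\wt g}f+g\wh{\wt f}=\kappa(\wt g\wh f+\wh g\wt f),\qquad
\wh{\wt h}f+h\wh{\wt f}=\kappa(\wt h\wh f+\wh h\wt f),\qquad
\wt f\dt f-f^2=\ep^2gh
\end{align}
into a solution of \eqref{dn} wherever $f\ne0$ \cite{Yu}.

Call a solution of \eqref{dn} \emph{regular} if $u,v,w$ are finite and $\rho w\neq0$ everywhere. Every regular solution comes from \eqref{bil}. Indeed, choose $e_0\ne0$, put $e_{m+1}=w(-1,m)e_m$, and define $f$ by
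\[
f(0,m)=1,\qquad f(-1,m)=e_m,\qquad \wt f\dt f=\rho f^2 .
\]
Then $w=\wt f\wh f/(f\wh{\wt f})$ holds at $n=-1$, and hence everywhere by \eqref{dn-b}.

The \emph{data} of the solution are the values of $u,v$ on the axes $m=0$ and $n=0$, together with the numbers $e_m$. They determine it, because \eqref{dn} can be solved row by row, outwards from $n=0$. Arbitrary data are called \emph{admissible} if $\rho\ne0$ on both axes and all $e_m\neq0$. We write $u_n,v_n,\rho_n,f_n$ for the values at $(n,0)$, and define $\pi_n$ by $\pi_0=1$, $\pi_{n+1}=\rho_n\pi_n$.

The reflection $(n,m)\mapsto(-n,-m)$ of $(f,g,h)$ preserves \eqref{bil}. On the data it reflects $u,v$ and replaces $e_m$ by $\rho(0,-m)/e_{-m}$.

Put $b=1/(\kappa\dt w)$ and
\[
R=\begin{pmatrix}1&\ep u\\-\ep v&1\end{pmatrix},\qquad
N_+=I+\ep uE_{12},\qquad N_-=I-\ep vE_{21}.
\]
We use the Ablowitz-Ladik matrix $L=\diag(p,1)R$, with spectral parameter $p$, and
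\begin{align}\label{M}
M=\begin{pmatrix}p-b&\ep(u-b\wh u)p\\ \ep(v-b\wh v)&bp-1\end{pmatrix}
=p\,\wh N_+^{-1}\diag(1,b)N_+-\wh N_-^{-1}\diag(b,1)N_- .
\end{align}
Comparing powers of $p$, one finds that $\wh LM=\wt ML$ is equivalent to
\[
\wt u+\wh u=\wt b(u+\wh{\wt u}),\qquad \wt v+\wh v=\wt b(v+\wh{\wt v}),\qquad b\wh\rho=\wt b\rho,
\]
that is, to \eqref{dn}. The matrices $L(n,0)$ and $M(0,m)$ involve only the data, since $b(0,m)=e_m/(\kappa e_{m+1})$.

\subsection{Quasi double Casoratian solutions}

Fix $m\ge1$ and let $Y_m(p)=M(0,m-1)\cdots M(0,0)$. Let $\cV$ be the space of polynomial row vectors of length two, modulo the rows of the form $a(p)Y_m(p)$. The leading coefficient of $Y_m$ is invertible. Hence the classes of
\[
(1,0),\ldots,p^{m-1}(1,0);\qquad(0,1),\ldots,p^{m-1}(0,1)
\]
form a basis, by which we identify $\cV$ with $\mathbb C^{2m}$.

Let $A$ be the block companion matrix that represents multiplication by $p$ on $\cV$. Its characteristic polynomial is proportional to $\det Y_m$. The leading and constant coefficients of $\det M$ both equal $b$, so the eigenvalues of $A$ come in pairs $p,1/p$, and $|A|=1$.

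Define vectors $\Phi,\Psi\in\cV$ by the condition equation set
\begin{align}\label{CES}
\wt\Phi=A(\Phi+\ep u_n\Psi),\qquad \wt\Psi=\Psi-\ep v_n\Phi,
\end{align}
where at $n=0$ they are the classes of $(1,0)$ and $(0,1)$. Determinants of the following shape appear in \cite{DCCZ} for the semi-discrete NLS equation. Here their order grows with $m$, and $A$ is read off from the data.

\begin{Thm}\label{T1}
Let the data be admissible. For $m\geq1$ put $\gamma=f_n(\kappa^n/\pi_n)^m$ and
\begin{subequations}\label{Cas}
\begin{align}
f&=\gamma\,|\Phi,A\Phi,\ldots,A^{m-1}\Phi;\ \Psi,A\Psi,\ldots,A^{m-1}\Psi|,\label{Cas-f}\\
g&=(-1)^{m-1}(\gamma/\ep)\,|\Phi,\ldots,A^{m-1}\Phi,A^{m-1}\wt\Phi;\ A\Psi,\ldots,A^{m-1}\Psi|,\\
h&=(-1)^{m}(\gamma/\ep)\,|\Phi,\ldots,A^{m-2}\Phi;\ A^{-1}\wt\Psi,\Psi,\ldots,A^{m-1}\Psi|.
\end{align}
\end{subequations}
For $m=0$ put $(f,g,h)=f_n(1,u_n,v_n)$. For $m<0$ apply \eqref{Cas} to the reflected data and reflect back. Then $(f,g,h)$ solves \eqref{bil} on all of $\mathbb Z^2$ and has the given data. Every regular solution of \eqref{dn} is obtained in this way.
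\end{Thm}

\begin{proof}
By reflection it suffices to treat $m\ge0$. Suppose first that the data belong to a solution which is regular on a rectangle containing the origin. Let
\[
P=M(n,m-1)\cdots M(n,0),\qquad B=\prod_{k=0}^{m-1}b(n,k).
\]
At $n=0$ we have $P=Y_m$, so $P(A)\binom{\Phi}{\Psi}=0$. This relation holds for all $n$, by \eqref{CES} and $\wt PL(n,0)=L(n,m)P$.

By \eqref{M}, the extreme coefficients of $P$ are telescoping products. With $u,v,\rho,R$ taken at $(n,m)$, the leading and constant coefficients of $RP$ are
\[
\begin{pmatrix}1&\ep u_n\\-\ep v&*\end{pmatrix},\qquad
(-1)^m\begin{pmatrix}B\rho-\ep^2uv_n&\ep u\\-\ep v_n&1\end{pmatrix},
\]
where $*$ is a scalar that we do not need. Thus, modulo the span of $A^j\Phi,A^j\Psi$ with $1\le j\le m-1$,
\begin{align}\label{rel}
A^{m-1}\wt\Phi\equiv(-1)^{m-1}(B\rho\,\Phi+\ep u\wt\Psi),\qquad
(-1)^m\wt\Psi\equiv\ep vA^m\Phi+*A^m\Psi .
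\end{align}
Denote the three determinants in \eqref{Cas} by $D,D_g,D_h$. The first relation gives $D_g=(-1)^{m-1}\ep uD$. The second, multiplied by $A^{-1}$, gives $D_h=(-1)^m\ep vD$. Using \eqref{CES}, the first relation and $b\wh\rho=\wt b\rho$, we also get
\[
\wt D=\rho_n^{m-1}|A\Phi,\ldots,A^{m-1}\Phi,A^{m-1}\wt\Phi;\ \wt\Psi,A\Psi,\ldots,A^{m-1}\Psi|
=\rho_n^{m-1}B\rho D=\rho_n^m\wt BD .
\]
The function $f$ of the regular solution satisfies $\wt B=\kappa^{-m}f_n\wt f/(f_{n+1}f)$, and $D=f=1$ at $n=0$. Hence $f=\gamma D$, and \eqref{Cas} follows.

Now consider arbitrary admissible data and any finite rectangle. The expressions \eqref{Cas} are rational functions of the data, and their denominators are products of the $\rho_n$ and $e_k$. If $u,v$ are small on the axes, the row by row recursion is regular on the rectangle, since this is so for $u=v=0$. Thus \eqref{bil} and the prescribed values hold for a nonempty open set of data. They therefore hold for all admissible data.
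\end{proof}

The values \eqref{Cas} use only the data on the segments from $0$ to $n$ and from $0$ to $m$. They remain well defined when the recursion meets a zero of $f$.

\section{Real and complex reductions}

Let $a^\diamond=a$ in the real case and $a^\diamond=a^*$, the complex conjugate, in the complex case. For a function of two variables put $\check a(n,m)=a^\diamond(-n,-m)$. Taking $v=\eta\check u$ with $\eta=\pm1$ in \eqref{dn} gives the nonlocal discrete sG equations of \cite{XZS},
\begin{subequations}\label{nd}
\begin{align}
&u+\wh{\wt u}=\kappa w(\wt u+\wh u),\qquad \wh\rho\,w=\rho\,\dt w,\qquad\rho=1+\eta\ep^2u\check u,\\
&w(n,m)=w^\diamond(-n-1,-m-1).\label{nd-b}
\end{align}
\end{subequations}
The constraint on $w$ is printed in \cite{XZS} without the shifts by $-1$. They are needed because $w$ is attached to the square with centre $(n+\frac12,m+\frac12)$. With them, the equation for $v$ follows from that for $u$, and \eqref{nd-b} is the symmetry that the solutions in \cite{XZS} have.

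\begin{Thm}\label{T2}
Let admissible data satisfy $v=\eta\check u$ on both axes and
\begin{align}\label{red}
c\,e_me_{-m}^\diamond=\rho(0,m)\qquad(m\in\mathbb Z)
\end{align}
for a constant $c$. Then the functions of Theorem \ref{T1} satisfy $f=c^n\check f$ and $h=\eta c^n\check g$. Hence $u=g/f$ and $w=\wt f\wh f/(f\wh{\wt f})$ solve \eqref{nd} wherever the values of $f$ involved are nonzero. Every regular solution of \eqref{nd} is of this form.
\end{Thm}

\begin{proof}
The construction of Theorem \ref{T1} commutes with reflection, by definition, and with conjugation, because its coefficients are real. It also commutes with multiplication by $c^n$ and with $(g,h)\mapsto(\eta h,\eta g)$. For regular solutions this follows from uniqueness, and it extends to all admissible data by rationality.

Thus $c^n(\check f,\eta\check h,\eta\check g)$ is the triple of Theorem \ref{T1} for its own data. These data have the same $u,v$ on the axes, and $e_m$ is replaced by $\rho(0,m)/(ce_{-m}^\diamond)=e_m$. So this triple equals $(f,g,h)$, which gives $v=\eta\check u$ and \eqref{nd-b}.

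Conversely, for a regular solution, \eqref{nd-b} at $n=-1$ says that $e_me^\diamond_{-m}/\rho(0,m)$ does not depend on $m$.
\end{proof}

Apart from admissibility, the values of $u$ on the two axes and the numbers $e_m$ with $m\ge0$ are therefore free.

\section{Continuum limits}

\subsection{The Widom determinant}

Fix $\varrho>0$. Let $\cG_+$ be the group of $2\times2$ matrix functions which, together with their inverses, are bounded and holomorphic in $|\la|<2\varrho$. Define $\cG_-$ in the same way on $\varrho/2<|\la|\le\infty$. Both carry the supremum norm.

Split the square integrable row vectors on $|\la|=\varrho$ as $\cH_+\oplus\cH_-$, according to nonnegative and negative powers of $\la$, with projections $\Pi_\pm$. On $\cH_-$ put $T_J\varphi=\Pi_-(\varphi J)$. For $X\in\cG_+$, $Y\in\cG_-$ and any bounded $J$ we have $T_{JX}=T_XT_J$ and $T_{YJ}=T_JT_Y$.

For $J=XY^{-1}$,
\begin{align}\label{Han}
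\varphi-T_{J^{-1}}T_J\varphi=\Pi_-\big(\Pi_+(\varphi J)J^{-1}\big).
\end{align}
The right side is a product of two Hankel operators with geometrically decaying entries. These are Hilbert-Schmidt, with norms bounded by a constant times $\|J^{\pm1}\|$. We may therefore define, following \cite{W2},
\[
\tau[X,Y]=\det(T_{J^{-1}}T_J),\qquad
\partial_E\tau[X,Y]=\frac{d}{d\theta}\tau[e^{\theta\la E}X,Y]\Big|_{\theta=0},
\]
where $E$ is a constant matrix.

The determinant $\det(1+T)$ is holomorphic on the trace class and bounded by $e^{\|T\|_1}$ \cite{Sim}. Hence $\tau$ is holomorphic on $\cG_+\times\cG_-$. By Cauchy's estimates, \emph{$\tau$ and all its derivatives are bounded on sets where $X^{\pm1}$ and $Y^{\pm1}$ are bounded, whether or not $\tau$ vanishes there.}

Part (b) of the next lemma is a form of Widom's formula for truncated symbols \cite{W1}.

\begin{Lem}\label{L}
{\rm(a)} $\tau[C_1XC,C_2YC]=\tau[X,Y]$ for constant invertible matrices $C,C_1,C_2$. Also, $\tau$ is invariant under $\la\mapsto-\la$.

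{\rm(b)} Let $\la^mY$ be a polynomial and $\det X\equiv1$. Then $\tau[X,Y]$ is the determinant of the map that sends a row polynomial $a$ of degree $<m$ to the remainder of $aX$ modulo $\la^mY$.

{\rm(c)} If $\det X\equiv1$ and $sI\in\cG_-$ is scalar, then $\tau[X,sY]=\tau[X,Y]$.
\end{Lem}

\begin{proof}
The changes in (a) conjugate the operator $T_{J^{-1}}T_J$.

For (b), note that $J^{-1}$ has no powers below $\la^{-m}$. The range of \eqref{Han} thus lies in the space of vectors $\varphi=\la^{-m}a$ with $\deg a<m$, and we may compute the determinant there. Write $aX=a_1\la^mY+a_2$, with $a_1$ holomorphic in the disc and $\deg a_2<m$. Then $T_J\varphi=\la^{-m}a_2Y^{-1}$, and so $T_{J^{-1}}T_J\varphi=T_{X^{-1}}(\la^{-m}a_2)$. On this space $T_{X^{-1}}$ is block triangular with diagonal blocks $X(0)^{-1}$, and has determinant one.

For (c), $T_s$ commutes with $T_Y$, and $T_{J^{-1}}=T_X^{-1}T_Y$. The operator defining $\tau[X,sY]$ is therefore
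\[
T_{J^{-1}}T_sT_JT_s^{-1}=(T_X^{-1}T_sT_XT_s^{-1})\,T_s(T_{J^{-1}}T_J)T_s^{-1}.
\]
Hence $\tau[X,sY]=\tau[X,sI]\,\tau[X,Y]$. In particular $\tau[X,sI]$ is multiplicative in $s$. For $s=1-d/\la$ it equals $\det X(d)=1$, by (b). So it equals one for polynomials in $1/\la$. The general case follows by Taylor approximation on $|\la|\ge3\varrho/4$.
\end{proof}

\subsection{Continuous limit}

Consider complex $C^2$ functions $q_0,r_0,q_1,r_1,\beta_1$ on $\mathbb R$ with $q_0(0)=q_1(0)$, $r_0(0)=r_1(0)$ and $\beta_1(0)=0$. They are the Goursat data for \eqref{c}:
\begin{align}\label{Gou}
(q,r)|_{t=0}=(q_0,r_0),\qquad(q,r,\beta)|_{x=0}=(q_1,r_1,\beta_1).
\end{align}
We sample them by
\begin{align}\label{sam}
(u_n,v_n)=(q_0,r_0)(n\ep),\qquad(u,v)(0,m)=(q_1,r_1)(m\delta),\qquad
e_m=\rho(0,m)^{1/2}e^{-\ep\beta_1(m\delta)},
\end{align}
with principal roots. On a bounded set these data are admissible for small $\ep$.

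We call the Goursat data \emph{nonlocal} if
\[
r_0(x)=\eta q_0^\diamond(-x),\qquad r_1(t)=\eta q_1^\diamond(-t),\qquad\beta_1(t)=-\beta_1^\diamond(-t).
\]
In that case \eqref{sam} satisfies the conditions of Theorem \ref{T2} with $c=1$.

Let $X(x)$ and $Y(t)$ solve the linear equations
\begin{gather*}
X_x=(\la\sigma_3+Q)X,\qquad Y_t=\la^{-1}VY,\qquad X(0)=Y(0)=I,\\
Q=\begin{pmatrix}0&q_0\\-r_0&0\end{pmatrix},\qquad
V=\frac14\begin{pmatrix}1-2\beta_1'&-2q_1'\\-2r_1'&2\beta_1'-1\end{pmatrix}.
\end{gather*}
With $\tau$ evaluated at $[X(x),Y(t)]$, define on the whole plane
\begin{gather}
F=F_0\tau,\qquad G=F_0(q_0\tau+2\partial_{E_{21}}\tau),\qquad H=F_0(r_0\tau+2\partial_{E_{12}}\tau),\label{FGH}\\
F_0=\exp\Big(\frac{xt}2+\int_0^x(x-y)q_0(y)r_0(y)\,dy\Big).\nonumber
\end{gather}
These functions are of class $C^2$, because $X$ and $Y$ are and $\tau$ is holomorphic.

\begin{Thm}\label{T3}
For every $\ell>0$ there are $C,\ep_0>0$, depending only on $\ell$ and on the $C^2$ norms of the data on $[-\ell-1,\ell+1]$, with the following property. If $0<\ep,\delta\le\ep_0$, the Casoratians \eqref{Cas} with data \eqref{sam} satisfy
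\begin{align}\label{est}
|f-F|+|g-G|+|h-H|+\Big|\frac{\wt f-\dt f}{2\ep}-F_x\Big|\le C(\ep^2+\delta^2)
\end{align}
at all points $(x,t)=(n\ep,m\delta)$ with $|x|,|t|\le\ell$.
\end{Thm}

\begin{proof}
Take $\varrho=1$, and let $m\ge0$ until Step 5. Put
\[
p=\frac{1+\ep\la}{1-\ep\la},\qquad z=p^{1/2}=e^{\artanh\ep\la},\qquad Z=z^{\sigma_3},\qquad
S=\frac{I+\rho^{-1/2}R}{(2+2\rho^{-1/2})^{1/2}} .
\]
Then $S^2=\rho^{-1/2}R$, $\det S=1$ and $L=z\rho^{1/2}ZS^2$. Changing the sign of $\ep$ inverts $S$. For $S_n=S(n,0)$ we have
\begin{align}\label{S}
S_n=(1+O(\ep^2))I+(\tfrac12+O(\ep^2))\,\ep Q(n\ep).
\end{align}
We use the standard fact that a linear equation with $C^1$ coefficient matrix $\mathcal A$ has propagator $\exp(\int\mathcal A)+O(s^3)$ over an interval of length $s$.

\emph{Step 1: the axis $m=0$.} Define $\cX_0=I$ and $\cX_{n+1}=S_{n+1}ZS_n\cX_n$. By \eqref{S},
\[
S_{n+1}ZS_n=\exp\big(\ep\la\sigma_3+\tfrac\ep2(Q(x)+Q(x+\ep))\big)+O(\ep^3),
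\]
since the commutator terms of order $\ep^2$ cancel up to $O(\ep^3)$. By the trapezoidal rule, this differs from the propagator of $X$ by $O(\ep^3)$. Summing over $O(1/\ep)$ steps gives
\begin{align}\label{Xn}
\cX_n=X(n\ep)+O(\ep^2)\quad\text{in }\cG_+ .
\end{align}

\emph{Step 2: the axis $n=0$.} Let $\vartheta=2\ln\kappa/(\ep\delta)=1+O(\ep^2\delta^2)$ and $\nu=\vartheta t/2-\beta_1(t)$. Put
\[
U(\theta,t)=(\rho^{1/2}e^{\theta\nu})^{-\sigma_3/2}N_+S^{-1},
\]
where $\rho,N_\pm,S$ are formed from $q_1(t),r_1(t)$ with $\theta$ in place of $\ep$. The factorization $R=N_+\diag(\rho,1)N_-$ shows that
\[
U(-\theta,t)=(\rho^{1/2}e^{\theta\nu})^{\sigma_3/2}N_-S^{-1}.
\]
Let $t=k\delta$ and $W(\theta)=U(\theta,t+\delta)^{-1}U(\theta,t)$. By \eqref{sam}, $b(0,k)$ is the value of $\rho^{1/2}e^{\ep\nu}$ at $t$ divided by its value at $t+\delta$. Hence \eqref{M} at $(0,k)$ becomes
\begin{align}\label{Mk}
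\cM_k:=\frac{1-\ep\la}{2\ep\la\,b^{1/2}}\,\wh SMS^{-1}
=\frac{W(\ep)+W(-\ep)}2+\frac{W(\ep)-W(-\ep)}{2\ep\la}.
\end{align}
The function $W$ is holomorphic in a fixed disc around $\theta=0$. In that disc $W-I=O(\delta)$, and $W(0)=I$. Moreover,
\[
U_\theta(0,t)=\frac12\begin{pmatrix}-\nu&q_1\\r_1&\nu\end{pmatrix},\qquad\text{so}\qquad
W'(0)=\int_t^{t+\delta}V+O(\ep^2\delta^3).
\]
Both terms in \eqref{Mk} are even in $\ep$. Cauchy's estimates therefore give
\begin{align}\label{Mk2}
\cM_k=I+\la^{-1}\int_t^{t+\delta}V+O(\ep^2\delta).
\end{align}
For a traceless matrix $a$ one has $(I+a)/\det(I+a)^{1/2}=e^a+O(\|a\|^3)$. So $\cM_k/(\det\cM_k)^{1/2}$ differs from the propagator of $Y$ by $O(\delta^3+\ep^2\delta)$. The ordered product $\cY_m$ of these normalized matrices for $k=m-1,\ldots,0$ thus satisfies
\begin{align}\label{Ym}
\cY_m=Y(m\delta)+O(\ep^2+\delta^2)\quad\text{in }\cG_- .
\end{align}

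\emph{Step 3: exact formulas for $f,g,h$.} Let $m\ge1$. Up to a constant left factor, $(1-\ep\la)^mY_m$ equals $\la^mY^\circ$, where $Y^\circ=\cM_{m-1}\cdots\cM_0S_0\in\cG_-$. Hence $\cV$ is also the quotient by $\la^mY^\circ$, and the eigenvalues of $A$ correspond to points $|\la|\le1/2$. They come in pairs $\pm\la$, so multiplication by $z$ has determinant one on $\cV$.

Polynomials of degree $<m$ in $p$ and in $\la$ differ by the factor $(1-\ep\la)^{m-1}$, which acts invertibly on $\cV$. Thus the determinant in Lemma \ref{L}(b) can be computed in either variable. Let $\cX\in\cG_+$ have determinant one. By Lemma \ref{L}, the determinant in \eqref{Cas-f}, formed from the classes of the two rows of $\cX S_0$, equals
\begin{align}\label{key}
\tau[\cX S_0,Y^\circ]=\tau[\cX,\cY_m].
\end{align}

Let $\Phi',\Psi'$ be the classes of the rows of $\cX_nS_0$. Define a $2\times2$ matrix $K$ by the bilinear form
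\begin{align}\label{K}
|A\Phi',\ldots,A^{m-1}\Phi',A^m(\zeta_1\Phi'+\zeta_2\Psi');\ \xi_1\Phi'+\xi_2\Psi',A\Psi',\ldots,A^{m-1}\Psi'|
=\zeta K\binom{\xi_2}{-\xi_1}
\end{align}
in the rows $\zeta,\xi$. If a constant matrix $C$ with $\det C=1$ acts on the pair $(\Phi',\Psi')$, then $K$ becomes $CKC^{-1}$. By \eqref{CES}, $\Phi,\Psi$ are the classes of the rows of $z^n\pi_n^{1/2}S_n^{-1}\cX_nS_0$. Their matrix in \eqref{K} is therefore $\pi_n^mS_n^{-1}KS_n$.

For the pair $(\Phi,\Psi)$, the form \eqref{K} equals $(-1)^mD_g$ at $\zeta=(1,\ep u_n)$, $\xi=(1,0)$. Since $|A|=1$, it equals $(-1)^mD_h$ at $\zeta=(0,1)$, $\xi=(-\ep v_n,1)$. With $\Theta=f_n\kappa^{nm}$ and $\tau_n=\tau[\cX_n,\cY_m]$ we obtain
\begin{align}\label{exact}
f=\Theta\tau_n,\qquad
\ep g=\Theta\rho_n^{1/2}(S_nKS_n)_{12},\qquad
\ep h=\Theta\rho_n^{1/2}(S_n^{-1}KS_n^{-1})_{21}.
\end{align}

To evaluate $K$, let $C$ have rows $\zeta,\xi$ and determinant one, and let $\Sigma=C^{-1}\sigma_3C$. The right side of \eqref{K} is then $\frac12\tr((I+\Sigma)K)$. The left side is the determinant in \eqref{Cas-f} for the rows of $zZC\cX_nS_0$. By \eqref{key} and Lemma \ref{L}(a), applied also to $-\Sigma$,
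\begin{align}\label{Ksig}
\tfrac12\tr\big((I\pm\Sigma)K\big)=\tau_\Sigma(\pm\ep),\qquad
\tau_\Sigma(\theta):=\tau[e^{\artanh(\theta\la)\Sigma}\cX_n,\cY_m].
\end{align}
This holds for every traceless $\Sigma$ with $\Sigma^2=I$. For $m=0$, formulas \eqref{exact} and \eqref{Ksig} hold with $K=I$.

\emph{Step 4: expansion in $\ep$.} Take for $\Sigma$ the three Pauli matrices. The functions $\tau_\Sigma$ are holomorphic and uniformly bounded for $|\theta|\le1/4$. The sum and the difference of the two relations \eqref{Ksig} give, for each fixed traceless $E$,
\begin{align}\label{Kexp}
\tfrac12\tr K=\tau_n+O(\ep^2),\qquad\tr(EK)=2\ep\,\partial_E\tau[\cX_n,\cY_m]+O(\ep^3).
\end{align}
In particular the traceless part $K_0$ of $K$ is $O(\ep)$. The matrix $QK_0+K_0Q$ is scalar, so by \eqref{S} the off-diagonal entries of $S_n^{\pm1}K_0S_n^{\pm1}$ are those of $K_0$ up to $O(\ep^3)$. Hence \eqref{exact} yields
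\begin{align}\label{gh}
g=\Theta\big(u_n\tau_n+2\partial_{E_{21}}\tau+O(\ep^2)\big),\qquad
h=\Theta\big(v_n\tau_n+2\partial_{E_{12}}\tau+O(\ep^2)\big),
\end{align}
with $\tau$ evaluated at $[\cX_n,\cY_m]$.

By Lemma \ref{L}(a) we also have $\tau_{n\pm1}=\tau_{\Sigma_\pm}(\pm\ep)$, where $\Sigma_\pm=\sigma_3S_n^{\pm2}$. Here $\Sigma_++\Sigma_-=2\rho_n^{-1/2}\sigma_3$ and $\Sigma_+-\Sigma_-=O(\ep)$. So \eqref{Ksig} and \eqref{Kexp} give
\begin{align}\label{dtau}
\tau_{n+1}+\tau_{n-1}=2\tau_n+O(\ep^2),\qquad
\tau_{n+1}-\tau_{n-1}=2\ep\,\partial_{\sigma_3}\tau+O(\ep^3).
\end{align}
In the limit, $\partial_x\tau[X,Y]=\partial_{\sigma_3}\tau[X,Y]$, because the term $Q$ does not contribute by Lemma \ref{L}(a).

It remains to estimate $\Theta$. We have $f_{\pm1}=\rho_0^{1/2}$, and the second difference of $\ln f_n$ is $\ln\rho_n=\ep^2q_0r_0+O(\ep^4)$. Therefore $\ln f_n$ and $\ln(f_{n+1}/f_{n-1})/(2\ep)$ are, up to $O(\ep^2)$, the trapezoidal sums for $\int_0^x(x-y)q_0r_0\,dy$ and $\int_0^xq_0r_0\,dy$. As $\kappa^{nm}=e^{\vartheta xt/2}$, it follows that
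\[
\Theta=F_0+O(\ep^2),\qquad\Theta(n\pm1)=\Theta\rho_n^{1/2}e^{\pm\ep y},\qquad y=\partial_x\ln F_0+O(\ep^2).
\]
Finally, by \eqref{Xn} and \eqref{Ym}, replacing $[\cX_n,\cY_m]$ by $[X(x),Y(t)]$ changes $\tau$ and $\partial_E\tau$ by $O(\ep^2+\delta^2)$. Together with \eqref{exact}, \eqref{gh} and \eqref{dtau}, this proves \eqref{est} for $m\ge0$.

\emph{Step 5: the lower half-plane.} The reflected lattice data are the samples of $q_0(-x)$, $r_0(-x)$, $q_1(-t)$, $r_1(-t)$ and $-\beta_1(-t)$. For these functions $X$ and $Y$ become $\sigma_3X(-x,-\la)\sigma_3$ and $\sigma_3Y(-t,-\la)\sigma_3$. By Lemma \ref{L}(a), the functions \eqref{FGH} become $F,G,H$ at $(-x,-t)$. So the case $m<0$ follows from the case $m>0$.
\end{proof}

We now identify the limit. By a classical solution of \eqref{c} we mean a $C^1$ solution with continuous mixed derivatives. The symbols $D_x,D_t$ denote Hirota's bilinear derivatives.

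\begin{Thm}\label{T4}
{\rm(a)} On all of $\mathbb R^2$,
\begin{align}\label{cb}
D_xD_tG\cdot F=GF,\qquad D_xD_tH\cdot F=HF,\qquad FF_{xx}-F_x^2=GH.
\end{align}
The functions $q=G/F$, $r=H/F$, $\beta=F_x/F$ solve \eqref{c} where $F\neq0$ and satisfy \eqref{Gou}. For nonlocal data, $\check F=F$ and $H=\eta\check G$, so that they solve the nonlocal sG equation
\begin{align}\label{nc}
q_{xt}+2q\beta_t=q,\qquad\beta_x=\eta q\check q,\qquad\check\beta=-\beta.
\end{align}

{\rm(b)} On a closed rectangle with opposite corners $(0,0)$ and $(x,t)$, the problem \eqref{c}, \eqref{Gou} has a classical solution if and only if $F$ has no zero there. That solution is the one in {\rm(a)}.

{\rm(c)} In the setting of Theorem \ref{T3}, with a larger $C$,
\[
|u-q|+\Big|\frac{\wt f-\dt f}{2\ep f}-\beta\Big|\le\frac{C(\ep^2+\delta^2)}{|F|^2}
\qquad\text{wherever }|F|\ge C(\ep^2+\delta^2).
\]
On compact sets where $(F,G)\ne(0,0)$, the spherical distance between $u$ and $q$ is uniformly $O(\ep^2+\delta^2)$. The condition $(F,G)\ne(0,0)$ holds at every zero of $F$ with $F_x\neq0$.
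\end{Thm}

\begin{proof}
(a) Take $\ep=\delta\to0$. By \eqref{est}, the first difference quotients of $f,g,h$ converge locally uniformly to the derivatives of $F,G,H$. From \eqref{bil},
\begin{align*}
\wh{\wt g}\wh{\wt f}-\wt g\wt f-\wh g\wh f+gf
&=(\kappa-1)(\wt g\wh f+\wh g\wt f)+(\wh{\wt g}-g)(\wh{\wt f}-f)-(\wt g-\wh g)(\wt f-\wh f),\\
\wt f^{\,2}-2f^2+\dt f^{\,2}&=(\wt f-\dt f)^2+2\ep^2gh.
\end{align*}
Divide by $\ep^2$ and sum by parts against a test function. In the limit,
\[
(GF)_{xt}=GF+2(G_xF_t+G_tF_x),\qquad(F^2)_{xx}=4F_x^2+2GH.
\]
The same argument applies to $H$. Since $F,G,H\in C^2$, these equations hold pointwise and are \eqref{cb}. Division by $F^2$ gives \eqref{c}.

The conditions \eqref{Gou} and $F(0,t)=1$ follow from \eqref{est}, \eqref{sam} and $f(\pm1,m)=\rho^{1/2}e^{\pm\ep\beta_1}$. The symmetries follow from Theorem \ref{T2}.

(b) With $s=1-2\beta_t$, a classical solution satisfies
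\[
\partial_t(q,r)=(q_t,r_t),\qquad\partial_x(q_t,r_t,s)=(sq,\ sr,\ -2q_tr-2qr_t).
\]
The Goursat problem for this system has at most one solution on a rectangle, by Gronwall's inequality \cite[Section 2]{BMS}. If $F$ has no zero, (a) provides the solution.

Conversely, suppose a classical solution exists. Dilate the rectangle about the origin by $\theta\in[0,1]$. If $F\ne0$ on the dilated rectangle, uniqueness gives $F=\exp\int_0^x\beta$ there. So $|F|$ has a positive lower bound independent of $\theta$. The set of such $\theta$ contains $0$ and is open and closed, so it contains $1$.

(c) Both estimates follow directly from \eqref{est}. At a zero of $F$, \eqref{cb} gives $GH=-F_x^2$.
\end{proof}

\subsection{Semi-continuous limits}

We keep the data \eqref{sam} and assume that they are nonlocal. The two limit equations below are those derived formally in \cite{XZS}.

\begin{Thm}\label{T5}
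{\rm(a)} Fix $\delta>0$ and let $\ep\to0$. On bounded sets, $f,g,h$ converge with error $O(\ep^2)$ to functions $F,G,H$ of $(x,m)$. Where they are finite, $\chi=G/F$ and $\varpi=F_x/F$ solve
\begin{align}\label{sx}
2(\wh\chi-\chi)_x+(\wh\chi+\chi)[2(\wh\varpi-\varpi)-\delta]=0,\qquad\varpi_x=\eta\chi\check\chi.
\end{align}

{\rm(b)} Fix $\ep>0$ with $\ep^2|q_0r_0|<1$ and $\ep^2|q_1r_1|<1$ on $[-\ell,\ell]$, and let $\delta\to0$. For $|n\ep|,|t|\le\ell$, the functions $f,g,h$ converge with error $O(\delta^2)$ to functions $F,G,H$ of $(n,t)$. Where they are finite, $\mu=G/F$ and $\omega=\ep^{-1}\ln(\wt F/F)$ solve
\begin{align}\label{st}
2(\wt\mu-\mu)_t=\ep(\wt\mu+\mu)(1-2\omega_t),\qquad e^{\ep(\omega-\dt\omega)}=1+\eta\ep^2\mu\check\mu.
\end{align}
\end{Thm}

\begin{proof}
For the error estimates it suffices, by reflection, to take $m\ge0$. The relations $\check F=F$ and $H=\eta\check G$ pass to the limit from Theorem \ref{T2}.

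\vspace{.1cm}
\noindent{\bf The limit $\ep\to0$:} By \eqref{Mk2}, $\cM_k=I+\la^{-1}\int_{k\delta}^{(k+1)\delta}V+O(\ep^2)$. Only finitely many $k$ occur. Choose $\varrho$ so large that these matrices lie in $\cG_-$, and let $\ep\le1/(4\varrho)$. Steps 1, 3 and 4 then give the error $O(\ep^2)$. The limit is \eqref{FGH} with $t=m\delta$ and with $Y$ replaced by the ordered product of the limiting matrices $\cM_k$.

The limit is $C^2$ in $x$, so the first difference quotients in $n$ converge. Dividing the first equation of \eqref{bil} by $\ep$, we get
\[
\wh G_xF-\wh GF_x+G\wh F_x-G_x\wh F=\tfrac\delta2(\wh GF+G\wh F).
\]
The equation $FF_{xx}-F_x^2=GH$ follows as in Theorem \ref{T4}. These two equations give \eqref{sx}.

\vspace{.1cm}
\noindent{\bf The limit $\delta\to0$:} Take $\varrho=1/(4\ep)$. Let $V_\pm=-U^{-1}U_t$, evaluated at $\theta=\pm\ep$ with $\vartheta=1$. These matrices are traceless and $C^1$ in $t$, and
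\[
W(\pm\ep)=\exp\Big(\int_t^{t+\delta}V_\pm\Big)+O(\delta^3).
\]
The square of a traceless matrix is scalar. Hence \eqref{Mk} gives
\[
\frac{\cM_k}{(\det\cM_k)^{1/2}}=\exp\Big(\int_t^{t+\delta}V^\ep\Big)+O(\delta^3),\qquad
V^\ep=\frac{V_++V_-}2+\frac{V_+-V_-}{2\ep\la}.
\]
So $\cY_m=Y^\ep(t)+O(\delta^2)$, where $Y^\ep_t=V^\ep Y^\ep$ and $Y^\ep(0)=I$. Now \eqref{exact} and \eqref{Ksig} give convergence with error $O(\delta^2)$, to limits that are $C^2$ for $t\geq0$.

Dividing the first equation of \eqref{bil} by $\delta$, we get
\[
\wt G_tF-\wt GF_t+G\wt F_t-G_t\wt F=\tfrac\ep2(\wt GF+G\wt F),
\]
and likewise for $H$. The third equation is unchanged. These give \eqref{st} for $t\ge0$ and for $t\le0$.

On the row $t=0$ we have $F\ne0$. There the three equations determine $F_t,G_t,H_t$ recursively in $n$ from the derivatives of the data. So the two one-sided derivatives agree.
\end{proof}

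\subsection{Some examples of solutions}\label{ex}

Both examples concern the real nonlocal equation with $\eta=1$ and $\beta_1=0$.

\vspace{.2cm}
\noindent{\it Blow-up with an arbitrary profile}: Let $q_0$ be any real $C^2$ function and $q_1=q_0(0)+t/2$. Let $(\phi,\psi)$ solve
\[
\phi'=q_0\psi,\qquad\psi'=-r_0\phi,\qquad\phi(0)=\psi(0)=1.
\]
By uniqueness $\psi(x)=\phi(-x)$. We claim that
\begin{align}\label{ex1}
\tau=1-\frac t2\int_0^x\phi\psi\,dy,\qquad q=q_0+\frac{t\phi^2}{2\tau},\qquad r=r_0-\frac{t\psi^2}{2\tau}.
\end{align}
Indeed, with $\beta=\partial_x\ln(F_0\tau)$ these expressions give
\[
q_t=\frac{\phi^2}{2\tau^2},\qquad r_t=-\frac{\psi^2}{2\tau^2},\qquad1-2\beta_t=\frac{\phi\psi}{\tau^2},
\]
and \eqref{c} and \eqref{Gou} follow by differentiation. By Theorem \ref{T4}(b), they agree with \eqref{FGH} for each $x$ and small $|t|$. Here $V$ is constant, so \eqref{FGH} is entire in $t$, and the agreement holds for all $t$.

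The solution blows up on the curve $\tau=0$, which separates the region $\tau<0$ from the axes. For $q_0=0$ it is $q=t/(2-xt)$. Theorem \ref{T4}(c) shows that the lattice solution converges to \eqref{ex1} on both sides of this curve. If $q_0$ is not analytic, the solution is not a double Wronskian with exponential-polynomial entries.

\vspace{.2cm}
\noindent{\it Sharpness of the rate}: Let $q_0(x)=\max(x,0)^3$ and $q_1(t)=\max(t,0)^3$. Then $r_0$ and $r_1$ vanish on the positive half-axes. In the first quadrant, induction in \eqref{bil} gives $h=0$ and $f=1$. There the equations become
\[
\wh{\wt u}-\wt u-\wh u+u=\frac{\ep\delta}4(u+\wt u+\wh u+\wh{\wt u}),\qquad q_{xt}=q,
\]
and
\[
q=\sum_{j\ge0}\frac{6(x^{j+3}t^j+x^jt^{j+3})}{j!\,(j+3)!}.
\]
The trapezoidal rule overestimates the integral of each monomial. Keeping only $x^3+t^3$, we see that its excess for $q$ on a lattice cell is at least the integral of $(\ep^2x+\delta^2t)/2$ over that cell.

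The error $u-q$ vanishes on the axes. Its mixed difference on a cell equals this excess plus $\ep\delta/4$ times the sum of its four corner values. For $\ep\delta<4$, induction gives first $u-q\ge0$ and then
\[
u-q\ \ge\ \tfrac14\,xt\,(\ep^2x+\delta^2t).
\]
So neither exponent in \eqref{est} can be increased.

\section{Conclusions}

We have expressed every regular solution of the real and complex nonlocal discrete sG equations \eqref{nd} by quasi double Casoratians. For sampled $C^2$ data, these determinants converge to the Fredholm determinants \eqref{FGH} on every compact set, with the sharp order two. The zeros of $F$ are exactly the obstruction to classical solvability, and the lattice solutions continue to converge beyond them. The two semi-continuous limits converge with the same order.

Three remarks are in order. First, Theorems \ref{T1} and \ref{T3} do not use a reduction. The local equations are covered by data with $v=\eta u^\diamond$ and $e_m=e_m^\diamond$. The proof is that of Theorem \ref{T2} without the reflection.

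Second, the continuation past blow-up is not an artefact of the sampling \eqref{sam}. The constants in Theorem \ref{T3} depend only on $C^2$ bounds, and $F,G,H$ depend continuously on the data in the $C^1$ topology. Mesh-dependent data that are bounded in $C^2$ and converge in $C^1$ therefore lead to the same limit.

Finally, our estimates are local in $(x,t)$ and require data that are finite on the two axes. At a common zero of $F$ and $G$ the determinants still converge, but we make no statement about the quotient $u$. Estimates that are uniform in time, for instance for decaying data, would need further ideas.

{\small
\begin{thebibliography}{99}
\bibitem{AM13} Ablowitz MJ, Musslimani ZH. Integrable nonlocal nonlinear Schr\"odinger equation. {\it Phys Rev Lett.} 2013;110:064105.
\bibitem{AM17} Ablowitz MJ, Musslimani ZH. Integrable nonlocal nonlinear equations. {\it Stud Appl Math.} 2017;139:7--59.
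\bibitem{AFLM} Ablowitz MJ, Feng BF, Luo XD, Musslimani ZH. Reverse space-time nonlocal sine-Gordon/sinh-Gordon equations with nonzero boundary conditions. {\it Stud Appl Math.} 2018;141:267--307.
\bibitem{CDLZ} Chen K, Deng X, Lou SY, Zhang DJ. Solutions of nonlocal equations reduced from the AKNS hierarchy. {\it Stud Appl Math.} 2018;141:113--141.
\bibitem{DLZ} Deng X, Lou SY, Zhang DJ. Bilinearisation-reduction approach to the nonlocal discrete nonlinear Schr\"odinger equations. {\it Appl Math Comput.} 2018;332:477--483.
\bibitem{ZLD} Zhang DJ, Liu SM, Deng X. The solutions of classical and nonlocal nonlinear Schr\"odinger equations with nonzero backgrounds: Bilinearisation and reduction approach. arXiv:2209.04826.
\bibitem{DCCZ} Deng X, Chen K, Chen HY, Zhang DJ. The integrable semi-discrete nonlinear Schr\"odinger equations with nonzero backgrounds: Bilinearization-reduction approach. arXiv:2409.01063.
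\bibitem{ZKZ} Zhang DD, van der Kamp PH, Zhang DJ. Multi-component extension of CAC systems. {\it SIGMA.} 2020;16:060.
\bibitem{XFZ} Xiang XB, Feng W, Zhao SL. Local and nonlocal complex discrete sine-Gordon equation. Solutions and continuum limits. {\it Theor Math Phys.} 2022;211:758--774.
\bibitem{XZS} Xiang XB, Zhao SL, Shi Y. Solutions and continuum limits to nonlocal discrete sine-Gordon equations: bilinearization reduction method. arXiv:2208.12007.
\bibitem{Yu} Yu GF. Discrete analogues of a negative order AKNS equation. {\it Stud Appl Math.} 2015;135:117--138.
\bibitem{ZXS} Zhao SL, Xiang XB, Shen SF. Solutions and continuum limits to nonlocal discrete modified Korteweg de-Vries equations. arXiv:2302.05843.
\bibitem{ZFF} Zhao SL, Feng XH, Feng W. Discrete nonlinear Schr\"odinger type equations: Solutions and continuum limits. arXiv:2404.14060.
\bibitem{BMS} Bobenko AI, Matthes D, Suris YuB. Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results. arXiv:math/0208042.
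\bibitem{Kri} Krichever IM. An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation. {\it Dokl Akad Nauk SSSR.} 1980;253:288--292.
\bibitem{Kob} Kobayashi S. Nonlinear d'Alembert formula for discrete pseudospherical surfaces. arXiv:1505.07189.
\bibitem{W1} Widom H. Asymptotic behavior of block Toeplitz matrices and determinants. {\it Adv Math.} 1974;13:284--322.
\bibitem{W2} Widom H. Asymptotic behavior of block Toeplitz matrices and determinants. II. {\it Adv Math.} 1976;21:1--29.
\bibitem{SW} Segal G, Wilson G. Loop groups and equations of KdV type. {\it Publ Math IH\'ES.} 1985;61:5--65.
\bibitem{CGL} Cafasso M, Gavrylenko P, Lisovyy O. Tau functions as Widom constants. arXiv:1712.08546.
\bibitem{Sim} Simon B. {\it Trace Ideals and Their Applications.} 2nd ed. Providence: American Mathematical Society; 2005.
\end{thebibliography}}

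\end{document}
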